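\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm, hyperref}

\def\forkindep{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}
\newcommand{\ind}{\forkindep}
\newcommand{\NTP}{\mathrm{NTP}_2}
\newcommand{\TP}{\mathrm{TP}_2}
\newcommand{\conc}{{}^{\frown}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{obser}[thm]{Observation}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Acl}{Acl}
\DeclareMathOperator{\tp}{tp}

\begin{document}
\title{Resilience and Strict Independence in $\NTP$ Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
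Ben Yaacov and Chernikov asked whether every $\NTP$ theory is resilient. We prove that the answer is positive for all theories in which every set is an extension base. This follows from a theorem valid in every $\NTP$ theory: if $(a_i)$ is a Morley sequence over an extension base $A$ and $\varphi(x,a_0)$ divides over $A$ together with all the other terms, then $\{\varphi(x,a_i)\}_i$ is inconsistent. As consequences, in every $\NTP$ theory and over every extension base, we determine which Morley sequences satisfy Kim's lemma, and we show that strict non-forking is symmetric. Kaplan and Usvyatsov had obtained such results under the hypothesis of resilience. Finally, we show that a bi-colored Fra\"{i}ss\'{e}-Hrushovski expansion of a geometric theory in which all sets are extension bases is resilient as soon as it is $\NTP$.
\\
\textit{Keywords:} $\NTP$; Resilience; Kim's Lemma; Strict Non-forking; Bi-Colored Expansions.
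\\
\textit{AMS Subject Classification 2020} 03C45.
\end{abstract}

\section{Introduction}
How far the theory of forking reaches outside stable theories is usually tested on examples, and suitable examples are scarce. Jalili, Pourmahdian and Khani \cite{JPK} propose to produce them by running the Fra\"{i}ss\'{e}-Hrushovski construction over an arbitrary geometric theory. They prove that the resulting bi-colored expansions inherit dependence, and their larger aim is to bring such constructions to bear on open questions in the stability hierarchy, beyond stability and simplicity.

The natural class containing both the dependent and the simple theories is $\NTP$. One of its basic open questions asks precisely for a new example, namely an $\NTP$ theory which is not resilient. We show that no construction can produce one, unless it also produces a type which forks over its own domain.

Two lines of earlier work lead to our results.

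The first concerns resilience itself. Chernikov and Kaplan \cite{CK} proved that in $\NTP$ theories forking equals dividing over every \textit{extension base}, that is, over every set $A$ such that no type over $A$ forks over $A$. Ben Yaacov and Chernikov \cite{BC} then proved a chain condition and an independence theorem. They called a theory \textit{resilient} if, whenever $(a_i)$ is indiscernible and $\varphi(x,a_0)$ divides over $(a_i)_{i\neq 0}$, the set $\{\varphi(x,a_i)\}_i$ is inconsistent. They showed that simple theories and dependent theories are resilient and that resilient theories are $\NTP$, and they asked whether the converse of the last implication holds. Chernikov and Mutchnik independently observed that this would follow from the dependent dividing conjecture. See the introduction of \cite{FM}, where the problem is recorded as open.

The second concerns Kim's lemma. In a simple theory dividing is witnessed by every Morley sequence \cite{Kim}. This fails already in dense linear orders, and Shelah's strict non-forking \cite{Sh783} was introduced as a remedy. In $\NTP$ theories dividing over a model is witnessed by Morley sequences of strictly \textit{invariant} types \cite{CK}. Kaplan and Usvyatsov \cite{KU} described the sequences which witness dividing, and proved that strict non-forking is symmetric, under the assumption of resilience. To our knowledge these statements were not known for $\NTP$ theories.

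Stated precisely, our main result is the following.

\begin{thm*}
Let $T$ be $\NTP$, let $A$ be an extension base, and let $(a_i)_{i\in\mathbb{Q}}$ be a Morley sequence over $A$. If $\varphi(x,a_0)$ divides over $A\cup\{a_i: i\neq 0\}$, then $\{\varphi(x,a_i):i\in\mathbb{Q}\}$ is inconsistent.
\end{thm*}

This property characterizes $\NTP$ (Proposition \ref{converse}). It has three consequences.
\begin{enumerate}
\item If every set is an extension base, then $T$ is $\NTP$ if and only if it is resilient (Corollary \ref{resilient}).
\item In any $\NTP$ theory, a Morley sequence over an extension base $A$ witnesses all dividing over $A$ if and only if $\tp(a_{<i}/Aa_i)$ does not fork over $A$, for all $i$ (Theorem \ref{kim}).
\item In any $\NTP$ theory, strict non-forking is symmetric over extension bases (Theorem \ref{symmetry}).
\end{enumerate}
The hypothesis of the first item holds, for instance, in every theory with definable Skolem functions. It does not hold in all $\NTP$ theories, and we do not settle the question of \cite{BC} without it. The second and third items apply to all $\NTP$ theories, since models are extension bases.

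The difficulty is the following. A failure of resilience lets us move any one term $a_i$ along a dividing sequence, but the sequence available for the next term then depends on the move just made. This gives a tree, whereas $\TP$ requires an array. Our main observation is that the moves can be made in any order without changing the type of $(a_i)$. If the moves cannot be made compatible with each other, this freedom produces $\TP$ for a new formula, whose object variable is the \textit{parameter} variable of $\varphi$.

Section 2 collects the facts on dividing that we use. Section 3 proves the main theorem. Section 4 contains the applications to Kim's lemma, to strict non-forking and to bi-colored expansions.

\section{Dividing in $\NTP$ Theories}
\subsection{Preliminaries, Setting and Conventions}
We work in a monster model of a complete theory $T$. All sets and tuples are small, and the terms of a sequence are finite tuples unless we say otherwise. We write $a_{<i}$ and $a_{\neq i}$ with their obvious meanings, $\conc$ for concatenation, and $a\equiv_A b$ for $\tp(a/A)=\tp(b/A)$.

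A formula $\varphi(x,y)$ has $\TP$ if there is $k$ such that for all $d,m<\omega$ there is an array $(u_{s,j})_{s<d,\,j<m}$ with the following properties:
\begin{itemize}
\item $\{\varphi(x,u_{s,j}):j<m\}$ is $k$-inconsistent for each $s<d$;
\item $\{\varphi(x,u_{s,\eta(s)}):s<d\}$ is consistent for each $\eta\in m^d$.
\end{itemize}
The theory is $\NTP$ if no formula has $\TP$. Parameters in $\varphi$ make no difference, as they can be absorbed in $y$.

We write $a\ind^d_A B$ if $\tp(a/AB)$ does not divide over $A$, and $a\ind_A B$ if it does not fork over $A$. The following holds in every theory and for tuples of any length; see \cite[Chapter 7]{TZ}.

\begin{fact}\label{basic}\hfill
\begin{enumerate}
\item $a\ind^d_A b$ if and only if for every $A$-indiscernible sequence $I$ beginning with $b$ there is $I'\equiv_{Ab}I$ which is indiscernible over $Aa$.
\item \textit{Base monotonicity.} If $a\ind^d_A BC$, then $a\ind^d_{AB}C$.
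\item \textit{Left transitivity.} If $c\ind^d_A B$ and $a\ind^d_{Ac}B$, then $ac\ind^d_A B$.
\item A partial type over $B\supseteq A$ which does not fork over $A$ extends to a complete type over $B$ which does not fork over $A$. A type which is finitely satisfiable in $A$ does not fork over $A$.
\item A formula which divides over $A$ also divides over $\acl(A)$.
\end{enumerate}
\end{fact}

A \textit{Morley sequence} over $A$ is an infinite $A$-indiscernible sequence with $a_i\ind_A a_{<i}$ for all $i$. Items 2 and 3 above and an induction show that such a sequence satisfies
\begin{equation}\label{blocks}
a_{>i}\ind^d_A a_{\leqslant i}\qquad\text{for all } i.
\end{equation}

\subsection{Resilience and Witnesses}
\begin{dfn}\hfill
\begin{enumerate}
\item $T$ is \textit{resilient} if, whenever $(a_i)_{i\in\mathbb{Q}}$ is indiscernible and $\varphi(x,a_0)$ divides over $a_{\neq0}$, the set $\{\varphi(x,a_i):i\in\mathbb{Q}\}$ is inconsistent.
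\item An infinite $A$-indiscernible sequence $(a_i)$ is a \textit{witness} over $A$ if $\{\varphi(x,a_i)\}_i$ is inconsistent for every formula $\varphi(x,y)$ over $A$ such that $\varphi(x,a_0)$ divides over $A$.
\end{enumerate}
\end{dfn}
By compactness, using $\mathbb{Z}$ in place of $\mathbb{Q}$ gives the same notion of resilience. Being a Morley sequence and being a witness both depend only on the Ehrenfeucht--Mostowski type of the sequence over $A$.

\begin{fact}\label{ntp}
Let $T$ be $\NTP$ and let $A$ be an extension base.
\begin{enumerate}
\item \cite{CK} A formula forks over $A$ if and only if it divides over $A$.
\item \cite{CK} Every finite tuple $a$ is the first term of a witness over $A$.
\item \cite{BC} If $(c_i)_{i<\omega}$ is $A$-indiscernible and $b\ind_A c_0$, then there is $b'\equiv_{Ac_0}b$ such that $(c_i)_{i<\omega}$ is $Ab'$-indiscernible and $b'\ind_A(c_i)_{i<\omega}$. Here the tuples may be infinite.
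\end{enumerate}
\end{fact}
Item 2 is usually stated over models. For the general case take a model $M\supseteq A$ with $M\ind_A a$. By Fact \ref{basic}(1), a formula $\varphi(x,a)$ which divides over $A$ also divides over $M$, so a witness over $M$ will do.

\begin{obser}\label{witness}
Let $(a_i)$ be a witness over $A$, and let $\Sigma(x,y)$ be a partial type over $A$ such that $\bigcup_i\Sigma(x,a_i)$ is consistent. Then no finite conjunction from $\Sigma(x,a_0)$ divides over $A$. Hence $\bigcup_i\Sigma(x,a_i')$ is consistent for every $A$-indiscernible sequence $(a'_i)$ in the type of $a_0$. In particular, if $(a_i)$ is indiscernible over $Ac$, then $c\ind^d_A a_0$.
\end{obser}

\section{Resilience along Morley Sequences}
\subsection{Auxiliary Lemmas}
In this subsection $B$ is an arbitrary set, $J=(a_i)_{i\in\mathbb{Q}}$ is a $B$-indiscernible sequence, and $\Phi(z,y)$ is a formula over $B$ such that $\{\Phi(z,a_i):i\in\mathbb{Q}\}$ is consistent.

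Call a finite sequence \textit{good} if it has the same type over $B$ as an increasing subsequence of $J$. Subsequences of good sequences are good, and two good sequences of the same length are conjugate over $B$. For a sequence $e=(e_1,\dots,e_n)$, write $\Phi(z,e)$ for $\bigwedge_{l\leqslant n}\Phi(z,e_l)$. This formula is consistent whenever $e$ is good. We say that $u$ \textit{avoids} $e$ if
\[
\models\neg\exists z\,\big(\Phi(z,u)\wedge\Phi(z,e)\big).
\]

The inconsistency in the first lemma comes from the same device as in the familiar criterion for $\mathrm{SOP}_3$ \cite{Sh500}: a point of $\Phi(z,e)$ is played against the condition of avoiding $e$.

\begin{lem}\label{criterion}
Suppose that some $n\geqslant 1$ has the following property.
\begin{itemize}
\item[$(\dagger)$] For every good sequence $(y_1,\dots,y_N)$ and every $G\subseteq\{1,\dots,N\}$ there is a sequence $e$ of length $n$ such that $e\conc(y_i)_{i\notin G}$ is good and $y_i$ avoids $e$ for all $i\in G$.
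\end{itemize}
Then the formula
\[
\theta(y;z,e):=\ \Phi(z,y)\wedge \text{``$y$ avoids $e$''},
\]
with object variable $y$, has $\TP$.
\end{lem}
\begin{proof}
Fix $d$ and $m$. Order the set $m^d$ in any way and choose a good sequence $(y_\eta)_{\eta\in m^d}$. We build each row of the array separately, always from this same sequence.

Fix $s<d$. By induction on $j<m$ we choose $z_{s,j}$ and $e_{s,j}$, making sure that
\[
S_j:=e_{s,j-1}\conc\cdots\conc e_{s,0}\conc(y_\eta)_{\eta(s)\geqslant j}
\]
is good. The sequence $S_0$ is the given one. Suppose that $S_j$ is good, and let $z_{s,j}$ realize $\Phi(z,S_j)$. Apply $(\dagger)$ to $S_j$ and the set of positions occupied by the $y_\eta$ with $\eta(s)=j$. We obtain $e_{s,j}$ such that $S_{j+1}$ is good and each of these $y_\eta$ avoids $e_{s,j}$.

By construction, $y_\eta$ satisfies $\theta(y;z_{s,\eta(s)},e_{s,\eta(s)})$ for every $s<d$. So all paths are consistent.

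Now let $j<j'$. Since $e_{s,j}$ is a part of $S_{j'}$, we have $\models\Phi(z_{s,j'},e_{s,j})$. Thus no $y$ with $\models\Phi(z_{s,j'},y)$ avoids $e_{s,j}$, and
\[
\theta(y;z_{s,j},e_{s,j})\wedge\theta(y;z_{s,j'},e_{s,j'})
\]
is inconsistent. So the rows are $2$-inconsistent.
\end{proof}

\begin{lem}\label{row}
Let $T$ be $\NTP$ and let $m,n\geqslant 1$. Let $\mathcal{R}$ be a set of sequences of length $m$, and let $\mathcal{E}$ be a finite non-empty set of sequences of length $n$. Assume that:
\begin{enumerate}
\item for every good sequence $(c_1,\dots,c_L)$ and every $p\leqslant L$ there is $(u_j)_{j<m}\in\mathcal{R}$ such that, for each $j<m$, replacing $c_p$ by $u_j$ gives a good sequence;
\item for every $L$ there is a sequence $C$ of length $L$ such that $e\conc C$ is good for all $e\in\mathcal{E}$.
\end{enumerate}
Then there is $(u_j)_{j<m}\in\mathcal{R}$ such that no $u_j$ avoids any $e\in\mathcal{E}$.
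\end{lem}
\begin{proof}
Suppose not, so that every member of $\mathcal{R}$ has a term which avoids some member of $\mathcal{E}$. We prove $(\dagger)$, which contradicts $\NTP$ by Lemma \ref{criterion}.

Let $(y_1,\dots,y_N)$ be good and let $G\subseteq\{1,\dots,N\}$. Put $L=2N|\mathcal{E}|$, and take $C=(c_1,\dots,c_L)$ as in condition 2. Go through the even positions one after another. At each of them apply condition 1 to the current sequence, and replace the term in that position by one which avoids some member of $\mathcal{E}$.

The result is a good sequence $(c'_1,\dots,c'_L)$ such that $c'_q=c_q$ for odd $q$, while for even $q$ the term $c'_q$ avoids some member of $\mathcal{E}$. By the pigeonhole principle there are $e\in\mathcal{E}$ and even positions $q_1<\dots<q_N$ such that every $c'_{q_i}$ avoids $e$. Set
\[
p_i=\begin{cases} q_i &\text{if } i\in G,\\ q_i-1&\text{if } i\notin G.\end{cases}
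\]
Then $p_1<\dots<p_N$, so $(c'_{p_i})_{i\leqslant N}$ is good. For $i\in G$ the term $c'_{p_i}$ avoids $e$. Moreover $e\conc(c'_{p_i})_{i\notin G}$ is a subsequence of $e\conc C$, and is therefore good.

Let $\sigma$ be an automorphism fixing $B$ with $\sigma(c'_{p_i})=y_i$ for all $i\leqslant N$. Then $\sigma(e)$ is as required in $(\dagger)$.
\end{proof}

\subsection{The Main Theorem}
\begin{thm}\label{main}
Let $T$ be $\NTP$, let $A$ be an extension base, let $J=(a_i)_{i\in\mathbb{Q}}$ be a Morley sequence over $A$, and let $\varphi(x,y)$ be a formula over $A$. If $\varphi(x,a_0)$ divides over $Aa_{\neq0}$, then $\{\varphi(x,a_i):i\in\mathbb{Q}\}$ is inconsistent.
\end{thm}
\begin{proof}
Assuming consistency, we build an array witnessing $\TP$ for $\varphi$, one row at a time. Lemma \ref{row} supplies the new rows. The point of the induction is to keep the array independent from $J$, so that the lemma can be applied again over the rows already chosen.

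Suppose, then, that $\{\varphi(x,a_i):i\in\mathbb{Q}\}$ is consistent. Choose $k$ such that $\varphi(x,a_0)$ is $k$-inconsistent along some $Aa_{\neq 0}$-indiscernible sequence beginning with $a_0$. Order automorphisms of $\mathbb{Q}$ induce elementary maps over $A$, so the same holds with any $i$ in place of $0$.

Fix $m\geqslant k$. Let $\mathcal{R}$ be the set of all sequences $(u_j)_{j<m}$ such that $\{\varphi(x,u_j):j<m\}$ is $k$-inconsistent. For $d\geqslant0$ let $v$ be the tuple of variables $(v_{s,j})_{s<d,\,j<m}$. For $n\geqslant1$ let $\psi_{d,n}(v;y_1,\dots,y_n)$ be the formula over $A$ given by
\[
\bigwedge_{s<d}\big((v_{s,j})_{j<m}\in\mathcal{R}\big)\ \wedge\ \bigwedge_{\eta\in m^d}\exists x\Big(\bigwedge_{s<d}\varphi(x,v_{s,\eta(s)})\wedge\bigwedge_{l\leqslant n}\varphi(x,y_l)\Big).
\]

\paragraph{Claim.} For all $d$ and $n$, the formula $\psi_{d,n}(v;a_1,\dots,a_n)$ does not fork over $A$.

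\medskip\noindent
\textit{Proof of claim.} We argue by induction on $d$, for all $n$ at once. For $d=0$ the tuple $v$ is empty and the formula is true by assumption. Suppose the claim holds for $d$.

\medskip\noindent
\textbf{Step 1.} \textit{There is an array $w=(u_{s,j})_{s<d,\,j<m}$ such that $w\ind_A J$, the sequence $J$ is indiscernible over $Aw$, and $\models\psi_{d,n}(w;\bar a)$ for all $n$ and all increasing $n$-tuples $\bar a$ from $J$.}

Any finitely many of the formulas $\psi_{d,n}(v;\bar a)$ are implied by a single formula of the same kind. So by the induction hypothesis they form a partial type which does not fork over $A$, and it has a realization $w$ with $w\ind_A J$.

By Ramsey's theorem, take an $Aw$-indiscernible sequence $J'$ indexed by $\mathbb{Q}$ which realizes the Ehrenfeucht--Mostowski type of $J$ over $Aw$. Then $J'\equiv_A J$. If a formula $\chi(v,\bar a)$ forks over $A$ for one increasing tuple $\bar a$ from $J$, then it does so for all of them. In that case $\neg\chi(w,\bar y)$ belongs to this Ehrenfeucht--Mostowski type. Hence $w\ind_A J'$. The formulas $\psi_{d,n}(w;\bar y)$ belong to that type as well. It remains to apply an automorphism over $A$ taking $J'$ to $J$.

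\medskip
We now use the notions of the previous subsection with $B=Aw$, $z=(x_\eta)_{\eta\in m^d}$ and
\[
\Phi(z,y):=\bigwedge_{\eta\in m^d}\Big(\varphi(x_\eta,y)\wedge\bigwedge_{s<d}\varphi(x_\eta,u_{s,\eta(s)})\Big).
\]
By Step 1, the set $\{\Phi(z,a_i):i\in\mathbb{Q}\}$ is consistent.

\medskip\noindent
\textbf{Step 2.} \textit{Condition 1 of Lemma \ref{row} holds for $\mathcal{R}$.}

Fix $i\in\mathbb{Q}$. Base monotonicity gives $w\ind^d_{Aa_{\neq i}}a_i$. By Fact \ref{basic}(1), the sequence beginning with $a_i$ along which $\varphi$ is $k$-inconsistent can be chosen indiscernible over $Ba_{\neq i}$. Its first $m$ terms form a member of $\mathcal{R}$, and each of them has the type of $a_i$ over $Ba_{\neq i}$.

This proves the condition for increasing subsequences of $J$. Every good sequence is conjugate over $B$ to one of these, and $\mathcal{R}$ is invariant over $B$.

\medskip\noindent
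\textbf{Step 3.} \textit{For every $n$, the formula $\psi_{d+1,n}(v;a_1,\dots,a_n)$ does not divide over $A$.}

Let $(e^t)_{t<\omega}$ be an $A$-indiscernible sequence with $e^0=(a_1,\dots,a_n)$, and let $\tau\geqslant1$. We must show that $\{\psi_{d+1,n}(v;e^t):t<\tau\}$ is consistent.

Put $C=(a_i)_{i>n}$. We have $C\ind^d_A e^0$ by (\ref{blocks}), and $w\ind^d_{AC}e^0$ by base monotonicity. Left transitivity gives $wC\ind^d_A e^0$. So, after replacing $(e^t)_{t<\omega}$ by a conjugate over $Ae^0$, we may assume that it is indiscernible over $BC$. Then $e^t\conc C'$ is good for every $t$ and every finite increasing subsequence $C'$ of $C$. This is condition 2 of Lemma \ref{row} for $\mathcal{E}=\{e^t:t<\tau\}$.

The lemma now gives $(u_{d,j})_{j<m}\in\mathcal{R}$ such that $\Phi(z,u_{d,j})\wedge\Phi(z,e^t)$ is consistent for all $j<m$ and $t<\tau$. By the definition of $\Phi$, this says that the array $(u_{s,j})_{s\leqslant d,\,j<m}$ satisfies $\psi_{d+1,n}(v;e^t)$ for all $t<\tau$. This proves Step 3.

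\medskip
Since forking equals dividing over $A$ (Fact \ref{ntp}), the claim holds for $d+1$. \qed

\medskip
In particular $\psi_{d,1}(v;a_1)$ is consistent for all $d$. A realization is an array with $d$ rows of length $m$, in which all rows are $k$-inconsistent and all paths are consistent. As $k$ does not depend on $d$ or $m$, the formula $\varphi$ has $\TP$, a contradiction.
\end{proof}

\begin{cor}\label{resilient}
Suppose that every set is an extension base. Then $T$ is $\NTP$ if and only if it is resilient.
\end{cor}
\begin{proof}
Resilient theories are $\NTP$ by \cite{BC}. Conversely, let $T$ be $\NTP$, let $(a_i)_{i\in\mathbb{Q}}$ be indiscernible, and suppose that $\varphi(x,a_0)$ divides over $a_{\neq0}$. Put $A=\{a_i:i>1\}$.

The sequence $(a_i)_{i<1}$ is $A$-indiscernible. For $i<1$ the type $\tp(a_i/Aa_{<i})$ is finitely satisfiable in $A$: a formula in it is satisfied by $a_j$ whenever $j>1$ is smaller than the indices of its parameters from $A$. So $(a_i)_{i<1}$ is a Morley sequence over $A$, and its index set is isomorphic to $\mathbb{Q}$. By Theorem \ref{main}, the set $\{\varphi(x,a_i):i<1\}$ is inconsistent.
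\end{proof}

The hypothesis $\NTP$ in Theorem \ref{main} is necessary, by a standard argument.

\begin{prop}\label{converse}
If $T$ has $\TP$, then the conclusion of Theorem \ref{main} fails over some model.
\end{prop}
\begin{proof}
Add Skolem functions. By Ramsey's theorem and compactness there is an array $(u_{i,j})_{i\in\mathbb{Q},\,j<\omega}$ witnessing $\TP$ for some formula $\varphi$ of the original language, such that in the expanded language the rows are mutually indiscernible and form an indiscernible sequence (see \cite{Ch}). Let $M$ be the Skolem hull of the rows with $i>1$, and put $a_i=u_{i,0}$ for $i<1$.

As in the previous proof, $(a_i)_{i<1}$ is a Morley sequence over $M$. The row with index $0$ shows that $\varphi(x,a_0)$ divides over $Ma_{\neq0}$. But $\{\varphi(x,a_i):i<1\}$ is consistent.
\end{proof}

\section{Strict Independence and Bi-Colored Expansions}
In the first two subsections $T$ is an arbitrary $\NTP$ theory and $A$ is an extension base, so $\ind_A$ and $\ind^d_A$ coincide. The passage from resilience to these two results is due to Kaplan and Usvyatsov \cite{KU}. We include proofs because only Theorem \ref{main}, and not resilience of $T$, is available here.

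\subsection{Kim's Lemma}
\begin{thm}\label{kim}
A Morley sequence $(a_i)$ over $A$ is a witness over $A$ if and only if $a_{<i}\ind_A a_i$ for all $i$.
\end{thm}
\begin{proof}
We may assume that the index set is $\mathbb{Q}$. If the sequence is a witness, then so is $(a_j)_{j\geqslant i}$, which is indiscernible over $Aa_{<i}$. Hence $a_{<i}\ind_A a_i$ by Observation \ref{witness}.

Conversely, suppose that $a_{<0}\ind_A a_0$. From (\ref{blocks}) we get $a_{>0}\ind^d_{Aa_{<0}}a_0$, so $a_{\neq0}\ind^d_A a_0$ by left transitivity. If $\varphi(x,a_0)$ divides over $A$, then by Fact \ref{basic}(1) it divides over $Aa_{\neq0}$. Theorem \ref{main} now shows that $\{\varphi(x,a_i)\}_i$ is inconsistent.
\end{proof}

\subsection{Symmetry of Strict Non-forking}
\begin{dfn}
For finite tuples $a,b$, write $a\ind^{st}_A b$ if for every tuple $c$ there is $a'\equiv_{Ab}a$ such that $a'\ind_A bc$ and $bc\ind_A a'$.
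\end{dfn}
Since $\tp(a'/A)$ is prescribed, for each $c$ these requirements form a partial type in $a'$. So it is enough to consider finite $c$, and the definition agrees with the usual one in terms of global types.

\begin{thm}\label{symmetry}
The following are equivalent.
\begin{enumerate}
\item $a\ind^{st}_A b$.
\item For all $A$-indiscernible sequences $(a_i)_{i<\omega}$ and $(b_j)_{j<\omega}$ with $a_0=a$ and $b_0=b$, there is $(b'_j)_{j<\omega}\equiv_A(b_j)_{j<\omega}$ such that $a_ib'_j\equiv_A ab$ for all $i,j$.
\item $b\ind^{st}_A a$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition 2 is symmetric in $a$ and $b$, as one sees by applying an automorphism. So it suffices to prove that 1 and 2 are equivalent.

Assume 1. By transfinite induction build a long sequence of realizations of $\tp(a/Ab)$, each of them independent over $A$, in both directions, from $b$ together with the earlier terms. By the Erd\H{o}s--Rado theorem there is an $Ab$-indiscernible sequence $I=(a^*_i)_{i<\omega}$ such that each of its finite increasing subsequences has the type over $Ab$ of an increasing subsequence of the long one. Thus
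\[
a^*_i\equiv_{Ab}a,\qquad a^*_i\ind_A ba^*_{<i},\qquad a^*_{<i}\ind_A a^*_i .
\]
By Theorem \ref{kim}, $I$ is a witness over $A$. By left transitivity, $I\ind^d_A b$.

Let $(a_i)$ and $(b_j)$ be as in 2. Let $\Sigma(\bar y,x)$ be the partial type saying that $\bar y\equiv_A(b_j)_{j<\omega}$ and that $xy_j\equiv_A ab$ for all $j$. Some conjugate of $(b_j)$ over $Ab$ is indiscernible over $AI$, and this conjugate realizes $\bigcup_i\Sigma(\bar y,a^*_i)$. By Observation \ref{witness}, $\bigcup_i\Sigma(\bar y,a_i)$ is consistent. This is condition 2.

Now assume 2, and let $c$ be finite. By Fact \ref{ntp}(2), choose witnesses $(a_i)$ and $(b_jc_j)$ over $A$ beginning with $a$ and $bc$ respectively. By 2, we may replace the second by a conjugate over $A$ so that $a_ib_j\equiv_A ab$ for all $i,j$. By Ramsey's theorem and compactness we may further assume that the two sequences are mutually indiscernible over $A$. This changes neither the type of either sequence over $A$ nor the types $\tp(a_ib_j/A)$.

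Observation \ref{witness} gives $a_0\ind_A b_0c_0$ and $b_0c_0\ind_A a_0$. The image of $a_0$ under an automorphism over $A$ taking $b_0c_0$ to $bc$ is the required $a'$.
\end{proof}

\subsection{Bi-Colored Expansions}
We return to the theories of \cite{JPK}. Let $T$ be a complete geometric theory with quantifier elimination in a countable language $\mathcal{L}$, indecomposable and with the free-amalgamation property in the sense of that paper. Let $0<\alpha\leqslant1$. For substructures of models of $T$ colored by a unary predicate $p$, put
\[
\delta(E/X)=\dim(E/X)-\alpha|p(E\setminus X)|.
\]
A subset $X\subseteq Y$ is \textit{closed} in $Y$, written $X\leqslant Y$, if $\delta(E/X)\geqslant0$ for all finite $E\subseteq Y$. This relation is transitive. Let $\mathfrak{C}$ be a monster model of the theory $\mathbb{T}_\alpha$ of rich colored structures. We write $\acl$ and $\ind^{\mathcal{L}}$ for algebraic closure and non-forking in $T$, and $\Acl$ for algebraic closure in $\mathbb{T}_\alpha$.

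\begin{fact}[\cite{JPK}]\label{jpk}\hfill
\begin{enumerate}
\item $\Acl(X)\leqslant\mathfrak{C}$ for every $X$.
\item If $D\leqslant\mathfrak{C}$ is a small substructure and $D\leqslant N$ for a small colored structure $N$, then $N$ embeds over $D$ onto a closed substructure of $\mathfrak{C}$.
\item A color-preserving $\mathcal{L}$-elementary bijection between small closed subsets of $\mathfrak{C}$ is elementary.
\end{enumerate}
\end{fact}
Item 3 is stated in \cite{JPK} for substructures. The two versions are equivalent, because the substructure generated by a closed set is closed and has no new colored points.

\begin{lem}\label{recolor}
Let $A$, $B$ and $D$ be $\Acl$-closed, with $A\subseteq B\cap D$. Let $B'$ have the same $\mathcal{L}$-type over $A$ as $B$, and suppose that $B'\ind^{\mathcal{L}}_A D$. Then there is $B''$ with the same $\mathcal{L}$-type over $D$ as $B'$, colored like $B$, such that $B''C\leqslant\mathfrak{C}$ for every closed $C$ with $A\subseteq C\subseteq D$.
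\end{lem}
\begin{proof}
First, $B'$ and $D$ are $\dim$-independent over $A$. Otherwise there are $D_0\subseteq D$ and $c\in D$ with $c\in\acl(AD_0B')\setminus\acl(AD_0)$. Then $\tp_{\mathcal{L}}(B'/AD_0c)$ divides over $AD_0$, contrary to base monotonicity. In particular $B'\cap D=A$.

Let $N$ be the $\mathcal{L}$-structure generated by $B'D$. Color $B'$ like $B$, keep the colors of $D$, and leave the other elements of $N$ uncolored. To test closedness in $N$ it is enough to consider finite sets of colored points, and these lie in $B'\cup D$. By $\dim$-independence,
\[
\delta(E/D)=\delta(E/A)\geqslant0\quad\text{for } E\subseteq B',\qquad
\delta(E/B'C)=\delta(E/C)\geqslant0\quad\text{for } E\subseteq D.
\]
So $D\leqslant N$ and $B'C\leqslant N$. Let $B''$ be the image of $B'$ under an embedding given by Fact \ref{jpk}(2).
\end{proof}

\begin{thm}
Suppose that every set is an extension base in $T$, and that $\mathbb{T}_\alpha$ is $\NTP$. Then every set is an extension base in $\mathbb{T}_\alpha$, and $\mathbb{T}_\alpha$ is resilient.
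\end{thm}
\begin{proof}
By Corollary \ref{resilient} only the first assertion needs proof. Note that $T$ is $\NTP$, being a reduct of $\mathbb{T}_\alpha$.

Suppose that $\tp(b/A)$ implies a finite disjunction of formulas $\chi_l(x,c)$, each dividing over $A$. By Fact \ref{basic}(5) we may assume that $A=\Acl(A)$. Put $B=\Acl(Ab)$ and $C=\Acl(Ac)$. Since $A$ is an extension base in $T$, Lemma \ref{recolor} with $D=C$ gives an $\mathcal{L}$-conjugate $B'$ of $B$ over $A$, colored like $B$, such that $B'\ind^{\mathcal{L}}_A C$ and both $B'$ and $B'C$ are closed. By Fact \ref{jpk}(3) we have $B'\equiv_A B$. So the copy $b'$ of $b$ in $B'$ satisfies $\chi_l(x,c)$ for some $l$.

Choose an $A$-indiscernible sequence $(C_i)_{i<\omega}$ with $C_0=C$ such that $\{\chi_l(x,c_i)\}_i$ is inconsistent, where $c_i$ is the copy of $c$ in $C_i$. Let $D=\Acl(\bigcup_iC_i)$. By Facts \ref{ntp}(3) and \ref{basic}(4), applied in $T$, there is $B''$ such that $B''\ind^{\mathcal{L}}_A D$ and each $B''C_i$ has the same $\mathcal{L}$-type as $B'C$.

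By Lemma \ref{recolor} we may assume that $B''$ is colored like $B$ and that every $B''C_i$ is closed. Then $B''C_i\equiv B'C$ for all $i$, by Fact \ref{jpk}(3). So the copy of $b$ in $B''$ satisfies every $\chi_l(x,c_i)$, a contradiction.
\end{proof}

We close with an example showing why Lemma \ref{criterion} has to pass to a new formula. A formula can witness the failure of resilience without having $\TP$ itself.

\begin{exm}
Let $F$ be the free group on generators $(g_i)_{i\in\mathbb{Q}}$, and let $H_i$ be the subgroup generated by the $g_j$ with $j\neq i$. Consider the two-sorted structure consisting of the set $F$ and the set of all cosets $gH_i$, with the membership relation $\varphi(x,y)$ as its only relation.

Permutations of the generators induce automorphisms, so the sequence $a_i=H_i$ is indiscernible. All its terms contain the identity. Left multiplication by $g_0^j$ is an automorphism which fixes $a_i$ for $i\neq0$, and the cosets $g_0^jH_0$ are pairwise disjoint. Hence $\varphi(x,a_0)$ divides over $a_{\neq0}$, and resilience fails.

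On the other hand, every coset is a subtree of the Cayley tree of $F$. By Helly's property for subtrees, a $k$-inconsistent row of length $k$ contains two disjoint cosets. Two disjoint subtrees cannot both meet each of two other disjoint subtrees, since both would contain the path joining the latter two. So $\varphi$ does not have $\TP$.

The same remark shows that the conclusion of Lemma \ref{row} fails for $\Phi=\varphi$, for $\mathcal{E}=\{H_0,g_0H_0\}$, and for $\mathcal{R}$ the set of pairs of disjoint cosets. Thus the theory does have $\TP$, and it is witnessed by the formula $\theta$ of Lemma \ref{criterion}.
\end{exm}

\end{document}
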